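# Sharing Contexts Reduces Proof Size Beyond the Cut Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tableaux with cut in which abstraction variables take arguments, so that they stand for first-order contexts instead of terms. Every additional argument reduces proof size by a non-elementary factor. For each $k\ge 1$ we give sets of Horn clauses that have refutations of polynomial size with variables of arity $k$, whereas all refutations with variables of smaller arity grow like a tower of exponentials. For $k=1$ the lower bound holds against first-order calculi with arbitrary cuts, equality, definitions, Skolem functions and a least element principle. In particular, the dependent type system $\lambda P$ has non-elementary speed-up over first-order logic with cut.

## 1 Introduction

Methods for compressing first-order proofs are usually measured against the cut rule, which can shorten proofs non-elementarily [14, 17]. The $M$-tableaux of Lettmann and Peltier [12] obtain an exponential compression, comparable to that of a $\Pi_2$-cut [11], by letting one *abstraction variable* stand for several terms. Their long-term goal is an extension as strong as cut. We ask whether first-order cut is really the limit of what abstraction over terms can achieve, and we show that it is only the first level of an infinite hierarchy.

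Several non-elementary speed-ups are known. Liberalized quantifier rules and $\varepsilon$-terms give such speed-ups over *cut-free* calculi [1, 3, 4]. Speed-ups over proofs with cut are obtained from higher-order comprehension [5, 9], and already from predicative comprehension, by arguments based on consistency statements (see [15, 18]). Those systems can name the sets defined by formulas. Our calculi have no predicate variables and no comprehension for formulas: their only witnesses are first-order terms with holes. We have not found in the literature a separation based on this mechanism or on its arity.

The following example shows the idea. Let $a$ and $b$ be commuting unary functions and let $N$ be a tower of exponentials of height $n$. A clause set of size $O(n)$ can describe the four sides of the square with corners $o$, $a^No$, $b^No$, and deny that $a^Nb^No=b^Na^No$. An ordinary tableau refutes it by filling the square with $N^2$ instances of commutativity. Cuts provide induction up to $N$ at polynomial cost, but the natural induction hypothesis speaks about the function $a^i$, for which the language has no name. If an abstraction variable $F$ may take an argument, we can use the hypothesis "some $F$ commutes with $b$ and advances the top and bottom sides by $i$ steps". The induction step instantiates the quantifier by the context $\lambda z.\,a(F(z))$. Thus one inference is shared among all the contexts $a^i(\cdot)$.

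We prove that no choice of first-order cuts, definitions or Skolem functions can replace this variable. With $k$-tuples in place of single elements, the example separates arity $k$ from arity $k-1$. Every level can be expanded into ordinary tableaux at the usual cost of cut elimination, so these gaps are optimal up to a polynomial in the height of the tower. Our calculi retain the cut rule, and the results concern the size of proofs rather than the search for them.

The upper bound uses the induction technique of Gentzen and Solovay (see [15]). The lower bound restricts the assignments under which formulas are evaluated, an idea from finite-variable proof theory [10]. We combine it with the Ehrenfeucht–Fraïssé argument for linear orders (see [13]).

## 2 Notations

Formulas are built with $\neg$, $\wedge$ and $\exists$, and the other connectives are abbreviations. A clause is identified with its universal closure. Equality is not built in: $\approx$ is an ordinary predicate symbol. The size $|e|$ of an expression is its number of symbol occurrences, and $\mathrm{qr}(\varphi)$ is the quantifier rank of $\varphi$. We let $\mathrm{tow}(0)=0$ and $\mathrm{tow}(n+1)=2^{\mathrm{tow}(n)}$.

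## 3 A Shared Representation of Contexts

**Definition 1.** For each $r\ge0$ we assume infinitely many variables of *arity* $r$. Those of arity $0$ are the ordinary variables, and the others are used in terms like function symbols. A *$k$-formula* is a formula whose variables, free or bound, have arity at most $k$.

A *context* of arity $r$ is an expression $\kappa=\lambda z_1\dots z_r.\,t$, where $t$ is a term and the $z_p$ are distinct ordinary variables. They may occur any number of times in $t$, and $t$ may contain other variables. If $F$ has arity $r$, the substitution $[F\backslash\kappa]$ replaces each subterm $F(\bar s)$ by $t[\bar z\backslash\bar s]$, from the inside out and without capturing variables.

*Example 1.* The substitution $[F\backslash\lambda z.\,f(z,y)]$ maps $F(F(x))$ to $f(f(x,y),y)$. A context of arity $0$ is a term.

## 4 A Tableaux Calculus for Contexts

**Definition 2.** A *$k$-tableau* for a set $S$ of sentences is a tree of $k$-formulas, built from an unlabelled root by extending branches with the following rules.

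- **Expansion.** Add a member of $S$.
- **Decomposition.** From $\neg\neg\varphi$ add $\varphi$. From $\varphi\wedge\psi$ add $\varphi$ and $\psi$. From $\neg(\varphi\wedge\psi)$ split into $\neg\varphi$ and $\neg\psi$.
- **Abstraction.** From $\exists F\varphi$ add $\varphi$ with $F$ renamed to a variable that is new to the branch.
- **Instantiation.** From $\neg\exists F\varphi$ add $\neg\varphi[F\backslash\kappa]$, where $\kappa$ has the arity of $F$ and its variables have arity at most $k$.
- **Cut.** Split into $\varphi$ and $\neg\varphi$.

A tableau is *closed* if every branch contains some formula and its negation. Its *size* is the total size of its formulas and of the contexts used for Instantiation.

*Remark 1.* The $0$-tableaux are the first-order tableaux with unrestricted cut. They are polynomially equivalent to Hilbert calculi, natural deduction and the sequent calculus with cut [15]. The abstraction variables of [12] correspond to variables of arity $0$: a shared literal $L(\bar t)$ plays the role of a cut on $\exists\bar\alpha\,L(\bar t)$.

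## 5 Soundness and Completeness

**Theorem 1.** For every $k$, a set of first-order clauses has a closed $k$-tableau iff it is unsatisfiable. If it has one of size $m$, then it has a closed ordinary clausal tableau with at most $\mathrm{tow}(O(m))$ nodes.

*Proof.* The rules are sound when variables of arity $r$ range over all $r$-ary functions, and $0$-tableaux are complete.

For the bound we use Gentzen's cut elimination with its usual estimate [6]. That proof uses only one fact about witnesses: substituting a witness for an eigenvariable preserves the inferences of a derivation and the logical depth of its formulas. This holds for contexts, because they act inside atoms. We obtain a cut-free tableau with at most $\mathrm{tow}(O(m))$ nodes.

All quantifiers in this tableau come from the clauses, so they bind ordinary variables. We replace the remaining variables of positive arity by constant contexts. The result contains an unsatisfiable set of clause instances, which yields a clausal tableau at the cost of one more exponential. ∎

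## 6 A Non-Elementarily Compressed Tableau

Fix $k\ge1$. The signature contains:

- the constant $0$, a unary symbol $s$ and a binary symbol $j$;
- constants $o_1,\dots,o_k$ and $k$-ary symbols $a_1,\dots,a_k,b_1,\dots,b_k$;
- the predicate $\approx$ and the $(k+1)$-ary predicates $\mathrm{Bot}$, $\mathrm{Top}$, $\mathrm{Left}$, $\mathrm{Right}$.

For a $k$-tuple $\bar x$ we write $a\bar x$ for $(a_1(\bar x),\dots,a_k(\bar x))$, and likewise for $b$ and for tuples of $k$-ary variables. Between tuples, $\approx$ is read componentwise. The intended meaning of $j(x,y)$ is $x+2^y$. We let $c_0=0$ and $c_{r+1}=j(0,c_r)$, so that $c_n$ denotes $\mathrm{tow}(n)$.

**Definition 3.** The set $\mathcal C^k_n$ consists of the following Horn clauses.

- (H0) The axioms stating that $\approx$ is an equivalence relation compatible with each function and predicate symbol.
- (H1) $\neg\,0\approx s0$; $\;j(x,0)\approx sx$; $\;j(x,sy)\approx j(j(x,y),y)$.
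- (H2) $ab\bar x\approx ba\bar x$.
- (H3) $\mathrm{Bot}(i,\bar x)\to\mathrm{Bot}(si,a\bar x)$; $\;\mathrm{Top}(i,\bar x)\to\mathrm{Top}(si,a\bar x)$.
- (H4) $\mathrm{Left}(i,\bar x)\to\mathrm{Left}(si,b\bar x)$; $\;\mathrm{Right}(i,\bar x)\to\mathrm{Right}(si,b\bar x)$.
- (H5) $\mathrm{Bot}(0,\bar o)$; $\;\mathrm{Left}(0,\bar o)$; $\;\mathrm{Bot}(c_n,\bar x)\to\mathrm{Right}(0,\bar x)$.
- (H6) $\mathrm{Left}(c_n,\bar x)\to\mathrm{Top}(0,\bar x)$; $\;\neg\mathrm{Top}(c_n,\bar x)\vee\neg\mathrm{Right}(c_n,\bar x)$.

For fixed $k$, this set has size $O(n)$. Given a formula $A(x)$, possibly with other free variables, let $\mathrm{Ind}(A)$ be

$$A(0)\;\wedge\;\forall x\,(A(x)\to A(sx))\;\wedge\;\forall x\forall y\,(x\approx y\wedge A(x)\to A(y)).$$

**Lemma 1.** For every $k$-formula $A$, the formula $A(c_n)$ has a derivation from $\mathrm{Ind}(A)$, (H0) and (H1) by a $k$-tableau of size polynomial in $n$ and $|A|$.

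*Proof.* It suffices to treat a predicate letter $A$, since a formula can be substituted for it afterwards. Its equality axiom is part of $\mathrm{Ind}(A)$.

We use a theorem of Solovay ([15, p. 557], restated in [7, Section 2.2]). Given first-order formulas $A_0(y)$ and $\Phi(R,y)$, with $R$ a predicate letter, there are formulas $A_r$ such that each equivalence $A_{r+1}(y)\leftrightarrow\Phi(A_r,y)$ has a proof of size polynomial in $r$ from the equality axioms and $0\ne1$. With $1=s0$ and $A_0=A$, we obtain

$$A_{r+1}(y)\;\leftrightarrow\;\forall x\,(A_r(x)\to A_r(j(x,y))).$$

From $\mathrm{Ind}(A_r)$ we derive $\mathrm{Ind}(A_{r+1})$ in a constant number of steps. The first conjunct follows from $j(x,0)\approx sx$. The second follows by applying $A_{r+1}(y)$ twice and using $j(x,sy)\approx j(j(x,y),y)$. The third follows from the compatibility of $\approx$ with $j$.

Hence we obtain $A_r(0)$ for all $r\le n$, and in particular $A_n(c_0)$. Since $A_{r+1}(c_p)$ and $A_r(0)$ imply $A_r(c_{p+1})$, another $n$ steps give $A_0(c_n)$. ∎

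**Theorem 2.** For fixed $k\ge1$, the set $\mathcal C^k_n$ has a closed $k$-tableau of size polynomial in $n$.

*Proof.* Let $F=(F_1,\dots,F_k)$ be a tuple of variables of arity $k$, and let $\Gamma(F,i)$ be

$$\forall\bar x\,\big[\,Fb\bar x\approx bF\bar x\;\wedge\;(\mathrm{Bot}(0,\bar x)\to\mathrm{Bot}(i,F\bar x))\;\wedge\;(\mathrm{Top}(0,\bar x)\to\mathrm{Top}(i,F\bar x))\,\big].$$

We first derive $\mathrm{Ind}(A)$ for $A(i)=\exists F\,\Gamma(F,i)$. The projections witness $A(0)$. If $F$ witnesses $A(i)$, then the contexts $\lambda\bar z.\,a_e(F\bar z)$, for $e\in[1,k]$, witness $A(si)$. Indeed $aFb\bar x\approx abF\bar x\approx baF\bar x$ by (H0) and (H2), and the other two conjuncts follow from (H3). Compatibility of $A$ with $\approx$ follows from (H0).

Lemma 1 now gives $A(c_n)$, and Abstraction gives $\Gamma(G,c_n)$ for new variables $G$. Let

$$B(i)=\exists\bar x\,(\mathrm{Left}(i,\bar x)\wedge\mathrm{Right}(i,G\bar x)).$$

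By (H5) and $\Gamma(G,c_n)$ we have $\mathrm{Bot}(c_n,G\bar o)$, so $\bar o$ witnesses $B(0)$. If $\bar x$ witnesses $B(i)$, then $b\bar x$ witnesses $B(si)$, by (H4), (H0) and $Gb\bar x\approx bG\bar x$. Compatibility again follows from (H0).

Lemma 1 gives $B(c_n)$, with some witness $\bar x$. By (H6) we have $\mathrm{Top}(0,\bar x)$, and hence $\mathrm{Top}(c_n,G\bar x)$. Together with $\mathrm{Right}(c_n,G\bar x)$ this contradicts (H6).

Apart from the two uses of Lemma 1, the number of inferences does not depend on $n$, and the formulas have size $O(n)$. ∎

## 7 A Lower Bound for Smaller Arities

We prove the lower bound in the presence of further axioms, which will account for Skolemization in Section 8.

**Definition 4.** Let $<$ be a new binary predicate. The set $\mathcal O_r$ consists of the universal closures of the following formulas, where $\varphi$ is any $r$-formula and $x,y$ are ordinary variables.

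- (O1) $x<y\vee x\approx y\vee y<x$.
- (O2) $\exists x\,\varphi\to\exists x\,(\varphi\wedge\forall y\,(y<x\to\neg\varphi[x\backslash y]))$, with $y$ new.
- (O3) $x\approx y\wedge\varphi\to\varphi[x\backslash y]$.

Fix $k,n\ge1$ and let $N=\mathrm{tow}(n)$. We use two copies of the grid $\mathbb N^2$, in which the top side lies in row $N$ and in row $N+1$ respectively. The first copy satisfies the clauses near the left side, and the second satisfies them near the right side. A small tableau will be unable to locate the passage from one copy to the other.

### Two grids

A *point* is a triple $g=(u,v,\sigma)\in\mathbb N\times\mathbb N\times\{0,1\}$, with *column* $u$, *row* $v$ and *sheet* $\sigma$. The *origin* is $(0,0,0)$. For $w=(w_1,w_2)\in\mathbb N^2$ we let $g+w=(u+w_1,v+w_2,\sigma)$ and $|w|=w_1+w_2$.

A *level* is a natural number $l$ with $2^{l+2}\le N$. All indices of coherence and equivalence below are assumed to be levels. A column $u$ is *$l$-marginal* if $u\le2^l$ or $u\ge N-2^l$. For integers, $x=_ly$ means that $x=y$, or $x,y\ge2^l$, or $x,y\le-2^l$.

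**Definition 5.** A finite list of points is *$l$-coherent* if:

- (C1) points whose columns differ by at most $2^l$ have the same sheet;
- (C2) points with column at most $2^l$ have sheet $0$, and points with column at least $N-2^l$ have sheet $1$.

Two $l$-coherent lists $\bar g=(u_p,v_p,\sigma_p)_p$ and $\bar g'=(u'_p,v'_p,\sigma'_p)_p$ of the same length are *$l$-equivalent*, written $\bar g\sim_l\bar g'$, if for all $p,q$:

- (E1) $u_p=u'_p$;
- (E2) $v_p=_lv'_p$ and $v_p-N-\sigma_p=_lv'_p-N-\sigma'_p$;
- (E3) $v_p-v_q=_lv'_p-v'_q$ whenever $|u_p-u_q|\le2^l$;
- (E4) $v_p=v'_p$ whenever $u_p$ is $l$-marginal.

Both notions are preserved when $l$ decreases, when we pass to sublists, and when the origin is appended. Coherence does not depend on the rows.

**Lemma 2.**

1. If $\bar g$ is $(l+1)$-coherent, then for every column $u$ there is a sheet $\sigma$ such that $\bar g,(u,0,\sigma)$ is $l$-coherent.
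2. Suppose that $\bar g\sim_{l+1}\bar g'$, and that $\bar g,(u,v,\sigma)$ and $\bar g',(u,0,\sigma')$ are $l$-coherent. Then $\bar g,(u,v,\sigma)\sim_l\bar g',(u,v',\sigma')$ for some $v'$.

*Proof.* Call a point a *neighbour* if its column differs from $u$ by at most $2^l$.

(1) The columns of two neighbours differ by at most $2^{l+1}$, so all neighbours have the same sheet. If $u$ is $l$-marginal, their columns are $(l+1)$-marginal on the same side, so this sheet is the one required by (C2). If there is no neighbour, any sheet allowed by (C2) will do.

(2) If $u$ is $l$-marginal, then $\sigma=\sigma'$, and corresponding neighbours have equal rows by (E4). We take $v'=v$.

Otherwise, call $0$, $N+\sigma$ and the rows of the neighbours in $\bar g$ *landmarks*. Each landmark $\lambda$ has a counterpart $\lambda'$, namely $0$, $N+\sigma'$ or the corresponding row in $\bar g'$. The neighbours have sheet $\sigma$ in $\bar g$ and sheet $\sigma'$ in $\bar g'$. Hence (E2), (E3) and $N\ge2^{l+1}$ give $\lambda-\mu=_{l+1}\lambda'-\mu'$ for all landmarks $\lambda,\mu$. It suffices to find $v'$ with $v-\mu=_lv'-\mu'$ for all landmarks $\mu$. The case $\mu=0$ then also ensures $v'\ge0$.

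If $|v-\lambda|<2^l$ for some landmark $\lambda$, let $v'=\lambda'+v-\lambda$. For each $\mu$, the differences $\lambda-\mu$ and $\lambda'-\mu'$ are equal, or they have the same sign and absolute value at least $2^{l+1}$. The claim follows in both cases.

If there is no such landmark, let $\lambda$ be the largest landmark below $v$, and let $v'=\lambda'+2^l$. For $\mu\le\lambda$, both $v-\mu$ and $v'-\mu'$ are at least $2^l$. For $\mu>\lambda$ we have $\mu-\lambda\ge2^{l+1}$, hence $\mu'-\lambda'\ge2^{l+1}$, and both differences are at most $-2^l$. ∎

Each application of Lemma 2 loses a level. The next lemma restores coherence, so that these losses do not accumulate along a branch.

**Lemma 3.** Let $l\le l'$ and $(r+2)\,2^{l'+2}\le N$. Every $l$-coherent list of at most $r$ points is $l$-equivalent to an $l'$-coherent list.

*Proof.* Choose $u^*\in[0,N]$ at distance more than $2^{l'}$ from $0$, from $N$ and from all columns of the list. This is possible because at most $(r+2)(2^{l'+1}+1)\le N$ values are excluded. Choose $v^*$ in the same way for the rows.

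Replace each point $(u,v,\sigma)$ by $(u,v',\sigma')$, where

$$\sigma'=\begin{cases}0&\text{if }u<u^*\\1&\text{if }u>u^*\end{cases}\qquad\qquad v'=\begin{cases}v&\text{if }v<v^*\\v+\sigma'-\sigma&\text{if }v>v^*.\end{cases}$$

The new list is $l'$-coherent by the choice of $u^*$, and (E1) is clear.

For (E2), if $v>v^*$ then $v,v'\ge2^l$ and $v-N-\sigma$ is unchanged. If $v<v^*$ then $v$ is unchanged, and $v-N-\sigma$ and $v-N-\sigma'$ are both at most $-2^l$.

For (E3), the two points have the same old sheet and the same new sheet. If their rows lie on the same side of $v^*$, the difference is unchanged. Otherwise it exceeds $2^{l'+1}$ in absolute value and changes by at most $1$.

For (E4), a point in an $l$-marginal column keeps its sheet, and hence its row. ∎

### Interpreting contexts

A *cell* is a pair $(g,e)$ of a point $g$ and an *index* $e\in[1,k]$. We write $\hat g$ for the tuple $((g,1),\dots,(g,k))$.

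**Definition 6.** The structure $\mathfrak A$ has as its domain $D$ the natural numbers, the cells and one more element $\bot$.

- The symbols $0,s,j$ have their intended meaning on numbers. The value is $\bot$ if some argument is not a number.
- The tuple $\bar o$ is $\hat g$, where $g$ is the origin. The maps $a$ and $b$ send $\hat g$ to the tuples of $g+(1,0)$ and $g+(0,1)$ respectively. They send all other tuples to $(\bot,\dots,\bot)$.
- For $g=(u,v,\sigma)$ and a number $i$, the atoms $\mathrm{Bot}(i,\hat g)$, $\mathrm{Top}(i,\hat g)$, $\mathrm{Left}(i,\hat g)$ and $\mathrm{Right}(i,\hat g)$ hold iff $(u,v)$ equals $(i,0)$, $(i,N+\sigma)$, $(0,i)$ and $(N,i)$ respectively. These predicates are false on all other arguments.
- The predicate $\approx$ is the identity. In the relation $<$, the element $\bot$ comes first, then the numbers in their usual order, then the cells. Cells are compared lexicographically by column, row and index, ignoring sheets.

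By inspection, (H0)–(H5) hold in $\mathfrak A$ and $<$ is well-founded.

**Definition 7.** A function $D^q\to D$ is *numerical* if its values lie in $\mathbb N\cup\{\bot\}$ and do not change when a cell among the arguments is replaced by $\bot$. It is *pinned* if there are $I\subseteq[1,q]$, cells $d_p$ for $p\in I$, and a cell $d$, such that its value at $\bar x$ is $d$ when $x_p=d_p$ for all $p\in I$, and is $\bot$ otherwise.

An *object* is a projection, a numerical function or a pinned function, of arity less than $k$. The *support* of a pinned object is the list of the points of the cells $d_p$ and $d$. Its *shape* consists of $I$ and the indices of these cells. Any other object has empty support and is its own shape.

Thus a support has at most $k$ points, and the objects of arity $0$ are the elements of $D$.

An *assignment* maps finitely many variables of arity less than $k$ to objects of the same arity. Its list of points is the concatenation of their supports, and it is $l$-coherent if this list is. We write $\alpha\sim_l\alpha'$ if both assignments give the same shapes to the same variables and their lists are $l$-equivalent. The value of a term or context $\kappa$ in $\mathfrak A$ under $\alpha$ is written $\kappa^\alpha$.

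The next lemma is the place where the bound on the arity matters.

**Lemma 4.** If $\kappa=\lambda\bar z.\,t$ has arity less than $k$, then $\kappa^\alpha$ is an object. Each point of its support is of the form $g+w$, where $|w|\le|t|$ and $g$ is the origin or a point of $\alpha$.

*Proof.* By induction on $t$. A variable in $\bar z$ gives a projection, and a constant $o_e$ gives a pinned function with $I=\emptyset$. Otherwise $t=H(t_1,\dots,t_q)$ with $q\ge0$. Let $f_p$ be the object denoted by $\lambda\bar z.\,t_p$. If $H$ denotes a projection, we are done.

Suppose that $H$ denotes a numerical function, as $0$, $s$ and $j$ do. Replacing a cell among the arguments by $\bot$ either preserves the value of $f_p$ or changes it from a cell to $\bot$. Hence the composite is numerical.

Suppose that $H$ denotes a pinned function. The composite has value $d$ where all the conditions $f_p(\bar z)=d_p$, for $p\in I$, hold, and value $\bot$ elsewhere. Each condition is either unsatisfiable or a conjunction of conditions $z_h=d'$, where $d'$ is $d_p$ or one of the cells describing $f_p$. Hence the composite is constantly $\bot$ or pinned, and it involves no new points.

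Finally, let $H$ be $a_e$ or $b_e$, so that $q=k$. If no $f_p$ is pinned, then either some $f_p$ is numerical or, since $\bar z$ has fewer than $k$ members, two of them are the same projection. In both cases $(f_1(\bar z),\dots,f_k(\bar z))$ is never of the form $\hat g$, and the composite is constantly $\bot$.

If some $f_p$ is pinned, let $g$ be the point of its only value other than $\bot$. Then $\hat g$ is the only attainable tuple on which $H$ can differ from $\bot$. We may replace $H$ by the pinned function sending $\hat g$ to $H(\hat g)$ and apply the previous case. The only new point is $g+(1,0)$ or $g+(0,1)$. ∎

**Lemma 5.** If $\alpha\sim_l\alpha'$ and $\varphi$ is an atom with $|\varphi|<2^l$, then $\varphi$ has the same truth value in $\mathfrak A$ under $\alpha$ and $\alpha'$.

*Proof.* Let $\bar g$ and $\bar g'$ be the two lists of points, with the origin appended. By (E1), (C1) and (E3), whenever $|w|,|w'|<2^l$ we have

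$$g_p+w=g_q+w'\iff g'_p+w=g'_q+w'.\tag{$\star$}$$

By induction on the subterms $t$ of $\varphi$, the values $t^\alpha$ and $t^{\alpha'}$ are either the same element of $\mathbb N\cup\{\bot\}$, or cells $(g_p+w,e)$ and $(g'_p+w,e)$ with $|w|\le|t|$. Indeed, projections preserve this property and numerical functions do not distinguish cells. Pinned functions and the functions $a_e,b_e$ only test indices and equalities of points, and these tests agree by $(\star)$.

For $\approx$ the result now follows from $(\star)$. For $<$ it follows from (E1) and (E3), since rows are compared only within a column. For $\mathrm{Bot}$ and $\mathrm{Top}$ it follows from (E1) and (E2). The predicates $\mathrm{Left}$ and $\mathrm{Right}$ can hold only if $g_p+w$ has column $0$ or $N$. Then the column of $g_p$ is $l$-marginal, and (E4) applies. ∎

**Lemma 6.** Let $l\le l'$, let $\beta$ be an $(l'+k)$-coherent assignment whose domain does not contain $F$, and let $\alpha'$ be a restriction of $\beta$. Suppose that $\alpha\sim_{l+k}\alpha'$ and that $\alpha[F\mapsto f]$ is $(l+k)$-coherent. Then there is an object $f'$ such that $\beta[F\mapsto f']$ is $l'$-coherent and $\alpha[F\mapsto f]\sim_l\alpha'[F\mapsto f']$.

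*Proof.* We give $f'$ the shape of $f$ and choose its points one at a time, keeping their columns. Consider the $e$-th point, where $e\le k$. Lemma 2(1) provides a sheet for which the extended list of $\beta$ is $(l'+k-e)$-coherent. The extended list of $\alpha'$ is then $(l+k-e)$-coherent, and so is that of $\alpha$. Lemma 2(2) provides a row for which these two lists are $(l+k-e)$-equivalent. ∎

### Evaluating formulas

Fix $m\ge1$ such that $2^{8km}\le N$, and let $L=(2k+1)m$. Then

$$(km+2)\,2^{L+k+2}\;\le\;2^{(3k+1)m+k+3}\;\le\;N.\tag{$\star\star$}$$

In particular, all natural numbers up to $L+k$ are levels. From now on, formulas are $(k-1)$-formulas of size at most $m$. We let $\ell(\varphi)=m+2k\cdot\mathrm{qr}(\varphi)$, so that $\ell(\varphi)\le L$.

**Definition 8.** Let $\alpha$ be an $\ell(\varphi)$-coherent assignment defined on the free variables of $\varphi$. We define $\alpha\Vdash\varphi$ by induction. Atoms are evaluated in $\mathfrak A$, and $\neg$ and $\wedge$ are classical.

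For $\exists F\psi$, let $\alpha_0$ be the restriction of $\alpha$ to the free variables of this formula. Then $\alpha\Vdash\exists F\psi$ iff there is an object $f$ such that $\alpha_0[F\mapsto f]$ is $(\ell(\psi)+k)$-coherent and $\alpha_0[F\mapsto f]\Vdash\psi$.

This relation depends only on the values of the free variables and is invariant under renaming. We may therefore assume that bound variables lie outside the domain of the assignment at hand.

**Lemma 7.**

1. If $\alpha\sim_{\ell(\varphi)}\alpha'$, then $\alpha\Vdash\varphi$ iff $\alpha'\Vdash\varphi$.
2. Let $l'\ge\ell(\psi)+k$ and let $\alpha$ be $(l'+k)$-coherent. Then $\alpha\Vdash\exists F\psi$ iff some $l'$-coherent extension $\alpha[F\mapsto f]$ satisfies $\psi$.
3. If $\alpha$ is $\ell(\varphi)$-coherent and $\alpha(F)=\kappa^\alpha$, then $\alpha\Vdash\varphi$ iff $\alpha\Vdash\varphi[F\backslash\kappa]$.

*Proof.* (1) By induction on $\varphi$. Atoms are covered by Lemma 5, since $m<2^m$, and the connectives are immediate. For $\exists F\psi$, restrict both assignments to the free variables. Lemma 6, with $l=\ell(\psi)$ and $l'=l+k$, transfers a witness from one assignment to the other, and the induction hypothesis applies.

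(2) Such an extension provides a witness by restriction. Conversely, apply Lemma 6 to a witness, with $l=\ell(\psi)$, with $\beta=\alpha$, and with $\alpha_0$ on both sides of the equivalence. Then use (1).

(3) By induction on $\varphi$, noting that substitution preserves quantifier rank. For atoms this is the usual substitution property in $\mathfrak A$. For $\exists G\psi$, use (2) with $l'=\ell(\psi)+k$. It shows that $\exists G\psi$ and $\exists G\,\psi[F\backslash\kappa]$ are evaluated over the same extensions of $\alpha$, to which the induction hypothesis applies. ∎

**Lemma 8.** The empty assignment satisfies every sentence of $\mathcal C^k_n\cup\mathcal O_{k-1}$ of size at most $m$.

*Proof.* Each sentence is the universal closure of a formula $\psi$ listed in Definition 3 or 4. By Definition 8, it suffices to show that every $\ell(\psi)$-coherent assignment $\alpha$ to the free variables of $\psi$ satisfies $\psi$. For (H0)–(H5) this is so because they hold in $\mathfrak A$.

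For (H6), suppose that $\bar x$ is assigned $\hat g$. If $\mathrm{Left}(N,\hat g)$ holds, then $g=(0,N,0)$ by (C2), so $\mathrm{Top}(0,\hat g)$ holds. If $\mathrm{Right}(N,\hat g)$ holds, then $g=(N,N,1)$ by (C2), so $\mathrm{Top}(N,\hat g)$ fails.

Axiom (O1) holds because cells in the same column have the same sheet, by (C1). Axiom (O3) follows from Lemma 7(3).

For (O2), let $l=\ell(\varphi)$, so that $\alpha$ is $(l+4k)$-coherent. Let $W$ be the set of all $d\in D$ such that $\alpha[x\mapsto d]$ is $(l+k)$-coherent and satisfies $\varphi$. Assume that $W\ne\emptyset$. We need some $d^*\in W$ with two properties:

- $\alpha[x\mapsto d^*]$ is $(l+3k)$-coherent;
- there is no $d'\in W$ such that $d'<d^*$ and $\alpha[x\mapsto d^*,y\mapsto d']$ is $(l+k)$-coherent.

Let $d$ be $<$-minimal in $W$. If $d$ is not a cell, take $d^*=d$. Otherwise let $u$ be its column. By Lemma 2(1), there is a sheet $\sigma$ such that adding a point with column $u$ and sheet $\sigma$ to $\alpha$ gives an $(l+3k)$-coherent list. By Lemmas 2(2) and 7(1), $W$ contains a cell with this column and sheet. Let $d^*$ be the least such cell.

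By the minimality of $d$, any $d'\in W$ below $d^*$ is a cell in column $u$. Coherence would force it to have sheet $\sigma$, contrary to the choice of $d^*$. ∎

**Theorem 3.** For all $k,n\ge1$, every closed $(k-1)$-tableau for $\mathcal C^k_n\cup\mathcal O_{k-1}$ has size greater than $\mathrm{tow}(n-1)/(8k)$.

*Proof.* Suppose that one has size $m\le\mathrm{tow}(n-1)/(8k)$. Then $2^{8km}\le N$, so the preceding lemmas apply.

Call a branch *live* if some $L$-coherent assignment to its free variables satisfies all its formulas. The initial branch is live, and a live branch is not closed. It therefore suffices to show that each inference of the tableau extends a live branch to at least one live branch.

Let $\alpha$ show that the branch is live. It has at most $km$ points. By $(\star\star)$, Lemma 3 and Lemma 7(1), we may assume that $\alpha$ is $(L+k)$-coherent. To any new free variable of a cut formula or context we assign the constant function $\bot$, which has empty support.

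Expansion is covered by Lemma 8. Decomposition and Cut are immediate, because the connectives are classical. Abstraction is covered by Lemma 7(2) with $l'=L$.

For Instantiation, suppose that $\alpha\Vdash\neg\exists F\varphi$, and let $\kappa$ be the context used. By Lemma 4, $f=\kappa^\alpha$ is an object. Each of its points lies on the same sheet as, and within $m$ columns of, the origin or a point of $\alpha$. The latter points form an $(L+1)$-coherent list and $m\le2^L$, so $\alpha[F\mapsto f]$ is $L$-coherent. By Lemma 7(2) this assignment does not satisfy $\varphi$. Hence $\alpha\Vdash\neg\varphi[F\backslash\kappa]$, by Lemma 7(3). ∎

**Corollary 1.** For every $k\ge1$, there is no elementary function that bounds the size of the smallest closed $(k-1)$-tableau in terms of the size of the smallest closed $k$-tableau. This holds even for Horn clause sets over a fixed signature.

*Proof.* Combine Theorems 2 and 3. ∎

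## 8 Skolemization, Definitions and Dependent Types

First-order provers also introduce new symbols. These can be eliminated in polynomial time from theories that code finite functions [2]. Our clause sets provide no such coding, so we use the order axioms instead.

**Definition 9.** An *extended first-order refutation* of a clause set $\mathcal C$ consists of a sequence $\Delta$ of axioms and a closed $0$-tableau for $\mathcal C\cup\Delta\cup\mathcal O_0$, where $\mathcal O_0$ is taken over the extended signature. Each axiom of $\Delta$ is either

- a definition $\forall\bar x\,(P(\bar x)\leftrightarrow\varphi)$, or
- a Skolem axiom $\forall\bar x\,(\exists y\,\varphi\to\varphi[y\backslash f(\bar x)])$,

where $P$ or $f$ is new and the first-order formula $\varphi$ may contain symbols introduced earlier. The size of the refutation includes that of $\Delta$.

By (O3), such a refutation may use full equality reasoning for the new symbols.

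**Corollary 2.** The sets $\mathcal C^1_n$ have closed $1$-tableaux of polynomial size, but for large $n$ all their extended first-order refutations have size at least $\mathrm{tow}(n-3)$.

*Proof.* The first claim is Theorem 2. For the second, consider a refutation of size $m$. Define each Skolem function $f(\bar x)$ to be the $<$-minimal $y$ satisfying $\varphi$, or $0$ if there is no such $y$. Existence follows from (O2) and uniqueness from (O1). The Skolem axiom follows from this definition.

All new symbols are now explicitly defined, and we eliminate them in the standard way [16, Section 4.6]. Replacing functions by predicates for their graphs gives a refutation of size $m'=m^{O(1)}$. We then unfold the predicate definitions, starting from the last one. There are at most $m'$ of them, and each multiplies the size by $O(m')$. Instances of (O2) and (O3) become instances of the same schemata.

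We obtain a closed $0$-tableau for $\mathcal C^1_n\cup\mathcal O_0$ of size $2^{m^{O(1)}}$. By Theorem 3, this exceeds $\mathrm{tow}(n-1)/8$, which gives the bound. ∎

The type system $\lambda P$, on which the logical framework LF is based, is conservative over minimal first-order logic (a result due to Berardi and to Barendsen and Geuvers, see [8]). We read $\mathcal C^1_n$ as a context of $\lambda P$, with a type $\iota$ of individuals and an atomic type $Z$ as the head of the negative clauses.

**Corollary 3.** In this context, $Z$ has an inhabitant of size polynomial in $n$. Every first-order natural deduction of $Z$ from the same hypotheses, normal or not, has non-elementary size.

*Proof.* Translate atoms by themselves, and let

$$(\neg\varphi)^*=\varphi^*\to Z,\qquad(\varphi\wedge\psi)^*=(\varphi^*\to\psi^*\to Z)\to Z,\qquad(\exists F\varphi)^*=(\Pi F{:}\tau.\,\varphi^*\to Z)\to Z.$$

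Here $\tau$ is $\iota$ or $\iota\to\iota$, according to the arity of $F$. Each Horn clause implies its translation. Contexts are terms of type $\tau$, and their substitution is $\beta$-conversion.

We read the closure of a branch as a term of type $Z$ in the translations of its formulas. Each tableau rule then corresponds to a fixed construction on such terms, so Theorem 2 gives the first claim. For the second, replace $Z$ by falsity and use Remark 1 and Theorem 3. ∎

## 9 Future Work

We have shown that the first step of the hierarchy survives Skolemization, but we have not shown this for the later steps. A Skolem function occurring inside a context can assemble a tuple $\hat g$ from one of its cells, and Lemma 4 then fails. Unary variables may well suffice in that setting. It is also open whether variables of higher type give further non-elementary gaps.

On the practical side, the refutation of Theorem 2 needs only the simplest contexts, namely projections and compositions with a function symbol. It would be useful to have a separation rule in the style of [12], or a cut-introduction method in the style of [11], that discovers such contexts automatically.

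## References

1. J. P. Aguilera and M. Baaz. Unsound inferences make proofs shorter. *J. Symb. Log.* 84(1), 2019.
2. J. Avigad. Eliminating definitions and Skolem functions in first-order logic. *ACM Trans. Comput. Log.* 4(3), 2003.
3. M. Baaz and C. G. Fermüller. Non-elementary speedups between different versions of tableaux. In *TABLEAUX*, 1995.
4. M. Baaz and A. Lolic. Epsilon calculus provides shorter cut-free proofs. arXiv:2401.09183, 2024.
5. G. Boolos. A curious inference. *J. Philos. Log.* 16(1), 1987.
6. S. R. Buss. An introduction to proof theory. In *Handbook of Proof Theory*. Elsevier, 1998.
7. J. Daoud and F. Pakhomov. Speedups for Presburger arithmetic and real closed fields. arXiv:2603.00642, 2026.
8. H. Geuvers and E. Barendsen. Some logical and syntactical observations concerning the first-order dependent type system λP. *Math. Struct. Comput. Sci.* 9(4), 1999.
9. K. Gödel. Über die Länge von Beweisen. *Ergebnisse eines mathematischen Kolloquiums* 7, 1936.
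10. R. Hirsch, I. Hodkinson and R. D. Maddux. Provability with finitely many variables. *Bull. Symb. Log.* 8(3), 2002.
11. A. Leitsch and M. P. Lettmann. The problem of Π₂-cut-introduction. *Theor. Comput. Sci.* 706, 2018.
12. M. P. Lettmann and N. Peltier. A tableaux calculus for reducing proof size. In *IJCAR*, 2018.
13. L. Libkin. *Elements of Finite Model Theory*. Springer, 2004.
14. V. P. Orevkov. Lower bounds for increasing complexity of derivations after cut elimination. *J. Soviet Math.* 20, 1982.
15. P. Pudlák. The lengths of proofs. In *Handbook of Proof Theory*. Elsevier, 1998.
16. J. R. Shoenfield. *Mathematical Logic*. Addison-Wesley, 1967.
17. R. Statman. Lower bounds on Herbrand's theorem. *Proc. Amer. Math. Soc.* 75(1), 1979.
18. A. Visser. The predicative Frege hierarchy. *Ann. Pure Appl. Log.* 160(2), 2009.
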